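# A short proof of Medini's theorem on countable dense homogeneous products of filters, and its converse

Claude

*Autonomous unpublished manuscript*

**Abstract.** Medini proved that if a product of $\kappa$ filters on $\omega$ is countable dense homogeneous, then $\kappa<\mathfrak p$ and every factor is a non-meager P-filter. We give a short proof directly from the definitions. In a separate section we prove the converse, which Medini conjectured.

## 1. Introduction

A separable space $X$ is *countable dense homogeneous* (CDH) if for all countable dense $D,E\subseteq X$ there is a homeomorphism $h$ of $X$ with $h[D]=E$. A *Cantor set* is a homeomorphic copy of $2^\omega$.

All filters are proper filters on $\omega$ containing the cofinite sets. They are viewed as dense subspaces of $2^\omega$, so a filter is meager in itself exactly when it is meager in $2^\omega$. We identify $n$ with $\{0,\dots,n-1\}$, and write $x\subseteq^* y$ if $x\setminus y$ is finite.

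A *pseudointersection* of a family of sets is an infinite set $z$ with $z\subseteq^* x$ for every $x$ in the family. A filter $\mathcal F$ is a *P-filter* if each countable subfamily has a pseudointersection in $\mathcal F$. The uncountable cardinal $\mathfrak p$ is the least size of a family of subsets of $\omega$ that has no pseudointersection although all its finite intersections are infinite.

**Theorem A** (Medini [6, Theorem 5.1]). *Let $\kappa$ be a cardinal and let $\mathcal F_\alpha$, $\alpha<\kappa$, be filters. If $\prod_{\alpha<\kappa}\mathcal F_\alpha$ is CDH, then $\kappa<\mathfrak p$ and each $\mathcal F_\alpha$ is a non-meager P-filter.*

### Previous results

Hernández-Gutiérrez and Hrušák [3] proved that $\mathcal F$ and $\mathcal F^\omega$ are CDH whenever $\mathcal F$ is a non-meager P-filter. Kunen, Medini and Zdomskyy [5] proved that every CDH filter is a non-meager P-filter. Steprāns and Zhou [11] proved that $2^\kappa$ is CDH for $\kappa<\mathfrak p$. Hrušák and Zamora Avilés [4] showed that this bound is sharp, and Medini and Steprāns [8] extended their argument to products of nontrivial separable metrizable spaces.

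The only previous proof of Theorem A that I know is the one in [6]. Its core, Lemma 4.1, extends a tree construction from [5] to all coordinates at once. This uses a $\sigma$-centered poset, Bell's theorem, and a simultaneous version of Talagrand's characterization of non-meager filters. The proof also invokes the one-filter theorem of [5], the bound on $\kappa$ from [8], and an adaptation of a Baire category theorem of Dobrowolski, Krupski and Marciszewski [2].

### What is new

Section 2 proves Theorem A in full without quoting any of these results. In a CDH product of filters, every countable dense set meets some Cantor set densely. We apply this observation to two explicit dense sets. The first gives $\kappa<\mathfrak p$. The second gives the P-property and non-meagerness together, working in a single coordinate and without using the bound on $\kappa$.

There is no poset, tree, transfinite recursion or Miller property in this argument. Even for $\kappa=1$ it eliminates the tree construction of [5].

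Section 3, which is not needed for Theorem A, proves the converse.

**Theorem B.** *A product of fewer than $\mathfrak p$ non-meager P-filters is CDH.*

Theorems A and B together establish [6, Conjecture 1.3]. They also answer Hrušák's question of which powers $\mathcal F^\kappa$ are CDH [6, Question 1.2].

### Sources of ideas

Step 1 below is a standard device; see [2, 10]. The idea of excluding $\mathfrak p$ factors by means of convergent sequences comes from [4]. A dense set built from a decreasing sequence is used for one particular filter in [10]. Interleaving two sequences, as in Step 3, is a familiar trick from filter games and Miller forcing [9]. The conclusion of Step 3 is a known reformulation of "non-meager P-filter". Step 4 includes, for completeness, the usual argument behind Talagrand's characterization [12].

## 2. Proof of Theorem A

The case $\kappa=0$ is trivial. Let $\kappa\ge1$ and suppose that $X=\prod_{\alpha<\kappa}\mathcal F_\alpha$ is CDH. Fix a dense set $\{d_n:n\in\omega\}\subseteq X$, with each of its points listed infinitely often.

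**Step 1.** *For every countable dense $E\subseteq X$ there is a Cantor set $K\subseteq X$ such that $E\cap K$ is dense in $K$.*

The space $X$ has no isolated points. If it were countable, then $X$ and $X$ minus a point would be countable dense sets violating CDH. So $X$ is uncountable, and hence either $\kappa$ is infinite or some $\mathcal F_\alpha$ has a co-infinite member $w$. Accordingly, $X$ contains a copy of $\{\omega,\omega\setminus\{0\}\}^\omega$ or of $\{x:w\subseteq x\subseteq\omega\}$. In either case it contains a Cantor set $C$.

Take a countable dense $Q\subseteq C$ and a homeomorphism $h$ of $X$ with $h[E\cup Q]=E$. Then $K=h[C]$ works.

**Step 2.** *$\kappa<\mathfrak p$.*

Otherwise there are sets $A_\alpha\subseteq\omega$, $\alpha<\kappa$ (repetitions allowed), with infinite finite intersections and no pseudointersection. For $k\le n<\omega$ define $e_{n,k}\in X$ by
$$
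e_{n,k}(\alpha)=\begin{cases}d_k(\alpha)&\text{if } n\in A_\alpha,\\ \omega\setminus n&\text{if } n\notin A_\alpha.\end{cases}
$$
These points form a dense set. Indeed, given $k$ and a finite $S\subseteq\kappa$, choose $n\ge k$ in $\bigcap_{\alpha\in S}A_\alpha$. Then $e_{n,k}$ agrees with $d_k$ on $S$.

By Step 1, some sequence of distinct points $e_{n_i,k_i}$ converges to a point $x\in X$. Since $k_i\le n_i$, we have $n_i\to\infty$. For each $\alpha$, the sets $e_{n_i,k_i}(\alpha)$ converge to $x(\alpha)\ne\varnothing$, whereas the sets $\omega\setminus n_i$ converge to $\varnothing$. So $n_i\in A_\alpha$ for all large $i$. Thus $\{n_i:i\in\omega\}$ is a pseudointersection of the $A_\alpha$, a contradiction.

From now on fix $\alpha<\kappa$ and write $\mathcal F=\mathcal F_\alpha$.

**Step 3.** *If $y_0\supseteq y_1\supseteq\cdots$ belong to $\mathcal F$, then some $z\in\mathcal F$ satisfies $z\setminus n\subseteq y_n$ for infinitely many $n$.*

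Let $e_n$ be the point $d_n$ with its $\alpha$-th coordinate replaced by
$$
u_n=d_n(\alpha)\cap(n\cup y_n)\in\mathcal F .
$$
The set $E=\{e_n:n\in\omega\}$ is dense, because $u_n$ agrees with $d_n(\alpha)$ below $n$ and each point $d_n$ is listed infinitely often. Take $K$ as in Step 1, and let $N=\{n:e_n\in K\}$.

Every nonempty open subset of $K$ contains infinitely many points of $E$. So, starting with any $n_0<n_1$ in $N$, we can recursively choose $n_0<n_1<n_2<\cdots$ in $N$ with
$$
u_{n_{j+2}}\cap n_{j+1}=u_{n_j}\cap n_{j+1}\qquad\text{for all } j. \tag{1}
$$
By (1), the limits $a=\lim_j u_{n_{2j}}$ and $b=\lim_j u_{n_{2j+1}}$ exist in $2^\omega$. Both lie in the $\alpha$-th projection of $K$, which is a compact subset of $\mathcal F$. Hence $z=a\cap b\in\mathcal F$.

Again by (1), for each $j$ one of $a,b$ agrees with $u_{n_j}$ below $n_{j+1}$. Therefore
$$
z\cap[n_j,n_{j+1})\subseteq u_{n_j}\setminus n_j\subseteq y_{n_j}.
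$$
Since the $y_n$ decrease, taking the union over $j\ge i$ gives $z\setminus n_i\subseteq y_{n_i}$ for every $i$.

**Step 4.** *$\mathcal F$ is a non-meager P-filter.*

Given $x_0,x_1,\ldots\in\mathcal F$, Step 3 with $y_n=x_0\cap\dots\cap x_n$ gives a pseudointersection in $\mathcal F$. So $\mathcal F$ is a P-filter.

Now let $C_0\subseteq C_1\subseteq\cdots$ be nowhere dense subsets of $2^\omega$. Choose an increasing function $f$ with $f(n)>n$, and sets $t_n\subseteq[n,f(n))$, such that no $x\in C_n$ satisfies $x\cap[n,f(n))=t_n$. (Build the finite pattern $t_n$ by $2^n$ successive extensions, one for each possible value of $x\cap n$.)

Step 3 with $y_n=\omega\setminus f(n)$ gives $z\in\mathcal F$ that misses $[n,f(n))$ for all $n$ in an infinite set $M$. Thin out $M$ so that these intervals are pairwise disjoint. Then $z\cup\bigcup_{n\in M}t_n$ belongs to $\mathcal F$. It lies outside $C_n$ for every $n\in M$, and hence for every $n$. So $\mathcal F$ is non-meager.

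This completes the proof of Theorem A. ∎

## 3. The converse

Let $1\le\kappa<\mathfrak p$, the case $\kappa=0$ again being trivial, and let $\mathcal F_\alpha$, $\alpha<\kappa$, be non-meager P-filters. Complementation maps $\mathcal F_\alpha$ homeomorphically onto its dual ideal $\mathcal I_\alpha$.

Put $\Omega=\kappa\times\omega$, and for $x\subseteq\Omega$ write $x(\alpha)=\{i:(\alpha,i)\in x\}$. The product of the filters is homeomorphic to
$$
X=\{x\subseteq\Omega: x(\alpha)\in\mathcal I_\alpha\text{ for all }\alpha<\kappa\}\subseteq 2^\Omega .
$$
The family $X$ is closed under subsets and finite unions. It is therefore a topological group under symmetric difference, which we write as $+$. It has no isolated points. It is separable by the Hewitt–Marczewski–Pondiczery theorem, which says that a product of at most $2^{\aleph_0}$ separable spaces is separable.

Note that $x_n\to\varnothing$ means that each point of $\Omega$ belongs to only finitely many $x_n$.

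As in [3, 7], we will build a homeomorphism of the ambient cube that changes points only inside one fixed member of the ideal. For $\kappa=1$, our first lemma is contained in [1, Theorem 14].

**Lemma 1.** *If $x_n\in X$ and $x_n\to\varnothing$, then $\bigcup_{n\in N}x_n\in X$ for some infinite $N\subseteq\omega$.*

*Proof.* First fix $\alpha$ and an infinite $M\subseteq\omega$. By the P-property there is $v\in\mathcal I_\alpha$ such that all the sets $s_n=x_n(\alpha)\setminus v$ are finite. The set
$$\{w\subseteq\omega: s_n\subseteq w\text{ for infinitely many }n\in M\}$$
is a $G_\delta$, and it is dense because it contains every cofinite set. So it has a member $w$ in the non-meager ideal $\mathcal I_\alpha$. Then $M'=\{n\in M:s_n\subseteq w\}$ is infinite, and $\bigcup_{n\in M'}x_n(\alpha)\subseteq v\cup w\in\mathcal I_\alpha$.

Now recursively choose a $\subseteq^*$-decreasing sequence of infinite sets $N_\alpha$, $\alpha<\kappa$, with $\bigcup_{n\in N_\alpha}x_n(\alpha)\in\mathcal I_\alpha$. At stage $\alpha$, apply the previous paragraph to a pseudointersection $M$ of the earlier sets, which exists since $\kappa<\mathfrak p$. Finally let $N$ be a pseudointersection of all the $N_\alpha$. It works because each $N\setminus N_\alpha$ is finite. ∎

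**Lemma 2.** *Let $H_0,H_1,\ldots$ be countable dense subsets of $X$. There are $c_0\supseteq c_1\supseteq\cdots$ in $X$, with empty intersection, such that for all $k$ and $m$ some member of $H_k$ is a subset of $c_m$.*

*Proof.* Let $T$ be the countable set $\bigcup_\ell(H_0\times\dots\times H_\ell)$. For finite $S\subseteq\Omega$ and $k\in\omega$, let $T_{S,k}$ consist of the tuples in $T$ of length greater than $k$ whose entries are all disjoint from $S$.

By density, each $T_{S,k}$ is infinite. The family of these sets is closed under finite intersections and has size less than $\mathfrak p$. So it has a pseudointersection, which we enumerate without repetitions as $t_0,t_1,\ldots\in T$.

Let $x_n\in X$ be the union of the entries of $t_n$. Then $x_n\to\varnothing$, and for each $k$, all but finitely many $x_n$ include a member of $H_k$. Take $N$ from Lemma 1 and put $c_m=\bigcup\{x_n:n\in N,\ n\ge m\}$. ∎

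The next lemma plays the role of the usual inductive convergence criterion.

**Lemma 3.** *Let $S_0\subseteq S_1\subseteq\cdots$ be finite subsets of $\Omega$. Let $\varphi_n:2^\Omega\to\{0,1\}$ be such that $\varphi_n(x)$ depends only on $x\cap S_n$. Let $\delta_n\subseteq\Omega\setminus S_n$, with $\delta_n\to\varnothing$. Then*
$$
h(x)=x+\sum_n\varphi_n(x)\,\delta_n
$$
*is a homeomorphism of $2^\Omega$. The same holds for finite sums of this form.*

*Proof.* Each coordinate is affected by only finitely many terms, so $h$ is well defined and continuous.

Fix $y$. The solutions of $h(x)=y$ are exactly the points $x=y+\sum_k\varepsilon_k\delta_k$, with $\varepsilon_k\in\{0,1\}$, for which $\varepsilon_n=\varphi_n(x)$ for all $n$. Since $\delta_k\cap S_n=\varnothing$ for $k\ge n$, these equations say that
$$
\varepsilon_n=\varphi_n\Big(y+\sum_{k<n}\varepsilon_k\delta_k\Big)\qquad\text{for all }n.
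$$
This recursion has exactly one solution. So $h$ is a continuous bijection of a compact Hausdorff space, hence a homeomorphism. ∎

**Proof of Theorem B.** Let $D,E\subseteq X$ be countable and dense. Both are infinite, and we order each in type $\omega$. Let $G$ be the countable subgroup of $X$ generated by $D\cup E$. Apply Lemma 2 to the dense sets $g+D$ and $g+E$, for $g\in G$, to obtain $c_0\supseteq c_1\supseteq\cdots$.

We recursively choose $S_n,\varphi_n,\delta_n$ as in Lemma 3, with $\delta_n\in G$ and $\delta_n\subseteq c_n$. We also choose points $d_n\in D$ and $e_n\in E$. Writing $h_n(x)=x+\sum_{k<n}\varphi_k(x)\delta_k$, we maintain
$$
h_n(d_k)=e_k\qquad\text{for all }k<n. \tag{2}
$$

At stage $n$, the map $h_n$ is a bijection of $2^\Omega$ by Lemma 3, and $h_n(x)+x\in G$ for all $x$. If $n$ is even, let $a$ be the first point of $D\setminus\{d_k:k<n\}$. If $n$ is odd, let $a$ be the $h_n$-preimage of the first point of $E\setminus\{e_k:k<n\}$. In both cases $a\in G\setminus\{d_k:k<n\}$.

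Choose a finite $S_n$, including all earlier $S_k$, such that $a\cap S_n\ne d_k\cap S_n$ for all $k<n$. Let $\varphi_n(x)=1$ exactly when $x\cap S_n=a\cap S_n$. Whatever $\delta_n$ is, this ensures that $h_{n+1}(d_k)=e_k$ for $k<n$. Choose $m\ge n$ with $c_m\cap S_n=\varnothing$.

- If $n$ is even, take $\delta_n\in h_n(a)+E$ with $\delta_n\subseteq c_m$. Put $d_n=a$ and $e_n=h_n(a)+\delta_n\in E$. Then $h_{n+1}(d_n)=e_n$.
- If $n$ is odd, take $\delta_n\in a+D$ with $\delta_n\subseteq c_m$. Put $d_n=a+\delta_n\in D$ and $e_n=h_n(a)$. Since $d_n$ and $a$ agree on $S_n$, we have $\varphi_k(d_n)=\varphi_k(a)$ for all $k\le n$. Hence $h_{n+1}(d_n)=h_n(a)+\delta_n+\delta_n=e_n$.

This completes the recursion. Since $\delta_n\subseteq c_n$, we have $\delta_n\to\varnothing$. So Lemma 3 gives a homeomorphism $h=\lim_n h_n$ of $2^\Omega$.

By (2), $h(d_k)=e_k$ for all $k$. The even stages ensure that $D=\{d_k:k\in\omega\}$, and the odd stages ensure that $E=\{e_k:k\in\omega\}$. Thus $h[D]=E$.

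Finally, $h(x)+x\subseteq c_0\in X$ for every $x\in2^\Omega$. Hence $h(x)\in X$ if and only if $x\in X$. So $h$ restricts to a homeomorphism of $X$ taking $D$ onto $E$. ∎

## References

1. N. Dobrinen and S. Todorcevic, *Tukey types of ultrafilters*, Illinois J. Math. 55 (2011); arXiv:1110.4153.
2. T. Dobrowolski, M. Krupski and W. Marciszewski, *A countable dense homogeneous topological vector space is a Baire space*, Proc. Amer. Math. Soc. 149 (2021); arXiv:2002.07423.
3. R. Hernández-Gutiérrez and M. Hrušák, *Non-meager P-filters are countable dense homogeneous*, Colloq. Math. 130 (2013); arXiv:1809.06814.
4. M. Hrušák and B. Zamora Avilés, *Countable dense homogeneity of definable spaces*, Proc. Amer. Math. Soc. 133 (2005); arXiv:math/0402442.
5. K. Kunen, A. Medini and L. Zdomskyy, *Seven characterizations of non-meager P-filters*, Fund. Math. 231 (2015); arXiv:1311.1677.
6. A. Medini, *Non-meager P-filters, Miller-measurability, and a question of Hrušák*, arXiv:2601.17780 (2026).
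7. A. Medini and D. Milovich, *The topology of ultrafilters as subspaces of $2^\omega$*, Topology Appl. 159 (2012).
8. A. Medini and J. Steprāns, *Countable dense homogeneity in large products of Polish spaces*, arXiv:2510.25322 (2025).
9. A. W. Miller, *Rational perfect set forcing*, in Axiomatic Set Theory, Contemp. Math. 31 (1984).
10. D. Repovš, L. Zdomskyy and S. Zhang, *Countable dense homogeneous filters and the Menger covering property*, Fund. Math. 224 (2014); arXiv:1406.0692.
11. J. Steprāns and H.-X. Zhou, *Some results on CDH spaces I*, Topology Appl. 28 (1988).
12. M. Talagrand, *Compacts de fonctions mesurables et filtres non mesurables*, Studia Math. 67 (1980).
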